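\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\lib}{\mathbb L}
\newcommand{\libc}{\widehat{\mathbb L}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\oL}{\overline{\mathfrak L}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\oW}{\overline W}
\newcommand{\hN}{\widehat{N^*}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kan}{\mathfrak k}
\newcommand{\bk}{\mathbf k}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\cdgl}{\mathbf{cdgl}}
\newcommand{\sset}{\mathbf{sset}}
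\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\tMC}{\widetilde{\MC}}

\begin{document}

\title{Complete Lie algebras have only one realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Quillen's realization $\re L_Q$ and the representable realization $\re L=\Hom_{\cdgl}(\LL_\bullet,L)$ are naturally homotopy equivalent for every complete differential graded Lie algebra $L$, with no assumption of connectivity, finiteness or cofibrancy. If $L$ is non-negatively graded, then $\re L$ is a natural strong deformation retract of $\re L_Q$. The proof rests on an isomorphism $\re{N\g}\cong\oW\exp\g$ for complete simplicial Lie algebras $\g$, and on a Poincar\'e--Birkhoff--Witt theorem for the left adjoint of normalization. We also show that any functor which has the expected homotopy groups and preserves the abelian path fibrations is naturally equivalent to these realizations.
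\end{abstract}

\section*{Introduction}

Quillen \cite{qui} realizes a simply connected differential graded Lie algebra (dgl) $L$ as the simplicial set
$$
\re L_Q=\oW\exp\hN L .
$$
Here $N^*$ is left adjoint to the normalization $N$ of simplicial Lie algebras, the hat denotes completion, and $\oW$ is the classifying complex of a simplicial group. Two later constructions apply to any complete dgl (cdgl). One is the Maurer--Cartan space $\MC_\bullet(L)$ of Hinich and Getzler \cite{hin,getz}. The other is the functor of Buijs, F\'elix, Murillo and Tanr\'e \cite{bfmt},
$$
\re{\,\cdot\,}\colon\cdgl\longrightarrow\sset,\qquad \re L=\Hom_{\cdgl}(\LL_\bullet,L),
$$
which is a deformation retract of $\MC_\bullet(L)$ \cite{bfmt2,rn}. The main theorem of F\'elix, Fuentes and Murillo \cite{ffm} states that $\re L\simeq\re L_Q$ when $L$ is simply connected. Under the same hypothesis, Berglund \cite[Theorem 8.1]{ber} joins $L$ to the Quillen model $\lambda\MC_\bullet(L)$ by a natural zigzag of quasi-isomorphisms.

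Quillen's formula makes sense as it stands for any connected, that is, non-negatively graded, cdgl. For an arbitrary cdgl it provides a simplicial group at each Maurer--Cartan element. The gauge action assembles these groups into a simplicial groupoid, whose classifying complex we still denote by $\re L_Q$; see \S3. We prove:

\begin{theorem}\label{A}
\begin{itemize}
\item[\rm(1)] For every cdgl $L$ there is a natural simplicial map $\re L\to\re L_Q$ which is a homotopy equivalence.
\item[\rm(2)] If $L$ is connected, then $\re L$ is a strong deformation retract of $\re L_Q$, and the inclusion, the retraction and the homotopy are all natural in $L$.
\end{itemize}
\end{theorem}

The comparison is not limited to the functors that have been constructed so far. Let $\Q[n]$ be the one-dimensional abelian dgl in degree $n$, and let $D[n]$ be the acyclic extension of $\Q[n]$ by $\Q[n-1]$. Call a functor $F\colon\cdgl\to\sset$, together with a natural map from the set $\MC(L)$ of Maurer--Cartan elements to the vertices of $F(L)$, a \emph{realization} if:
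\begin{itemize}
\item[(R1)] This map identifies $\pi_0F(L)$ with the set $\tMC(L)$ of gauge classes, and there are bijections $\pi_n(F(L),a)\cong H_{n-1}(L,d_a)$, $n\ge1$, natural in the pair $(L,a)$.
\item[(R2)] For each $n\ge0$, $F$ takes $\Q[n-1]\to D[n]\to\Q[n]$ to a homotopy fibre sequence. That is, the square completed by $F(0)$ is homotopy cartesian.
\end{itemize}

\begin{theorem}\label{B}
For every realization $F$ there are a functor $\widetilde F$ and natural weak equivalences
$$
\re L\stackrel{\simeq}{\longleftarrow}\widetilde F(L)\stackrel{\simeq}{\longrightarrow}F(L).
$$
\end{theorem}

Behind Theorem \ref{A} there is a strict identity: $\re{N\g}$ is \emph{isomorphic} to $\oW\exp\g$ for every complete simplicial Lie algebra $\g$. One consequence is that the Lie model of any reduced simplicial set $X$ is a natural deformation retract of $\lambda X$. Another is that the surjection $\lambda\re L\to L$ of \cite[Theorem 2.1]{ffm} has a natural counterpart for every connected cdgl, which is a quasi-isomorphism exactly when $\re L$ is $\Q$-complete. The map in \cite{ffm} is defined through the Alexander--Whitney map. As that map is not symmetric, we use integration of forms instead, and no result of \cite{ffm} enters our proofs.

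The closest earlier work is \cite{ber}. It shows that each component of $\MC_\bullet(L)$, for any cdgl, deloops a simplicial group built from polynomial forms \cite[Theorem 5.2]{ber}. That group is different from Quillen's, but for cofibrant connected $L$ Berglund's argument could be adapted to give a zigzag between $\re L$ and $\re L_Q$. Related comparisons for inverse limits of finite-dimensional nilpotent algebras are due to Pridham \cite{prid}, and a simplicial Deligne groupoid built from forms appears in \cite[\S3]{hin2}. F\'elix and Tanr\'e \cite{ft1,ft2} identify $\re L$ with a classifying complex, up to isomorphism, when $L$ is concentrated in degrees $0$ and $1$; the identity above is a version of this in all degrees. Finally, the unit $L\to NN^*L$ was known to be a quasi-isomorphism for cofibrant $L$ \cite[Theorem I.4.6]{qui}, \cite[Theorem A.1]{bry}, whereas we need it, with a natural contraction, for all $L$.

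\section{Preliminaries}

We work over $\Q$, and differentials have degree $-1$. A \emph{cdgl} is a dgl $L$ with a filtration by differential ideals $L=F^1\supset F^2\supset\cdots$ such that $[F^p,F^q]\subset F^{p+q}$ and $L=\varprojlim L/F^p$. Morphisms preserve filtrations. A \emph{complete Lie algebra} $\h$ is a cdgl concentrated in degree $0$, and $\exp\h$ is the set $\h$ with the Baker--Campbell--Hausdorff product $*$. We write $\lib(V)$ for the free Lie algebra on $V$, and $\libc(V)$ for its completion by bracket length, which is the free complete Lie algebra.

Two standard facts will be used without mention. First, a complete filtered complex $C$ with $H_q(\gr C)=0$ has $H_q(C)=0$; so a filtered map of such complexes is a quasi-isomorphism if it is one on $\gr$. Second, the space $\lib^k(V)$ of brackets of length $k$ is cut out of $V^{\otimes k}$ by an idempotent of $\Q[\Sigma_k]$, so $\lib^k$ commutes with homology.

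An element $a\in L_{-1}$ lies in $\MC(L)$ if $da+\frac12[a,a]=0$. Then $d_a=d+\ad_a$ is a differential, and $L^a=\ker(d_a|_{L_0})\oplus L_{\ge1}$ is a connected cdgl under $d_a$. The group $\exp L_0$ acts on $\MC(L)$ by the gauge action
$$
g\cdot a=a-\sum_{k\ge0}\frac{\ad_g^k(d_ag)}{(k+1)!},
$$
with orbit set $\tMC(L)$. The stabilizer of $a$ is $\exp L^a_0$, and $e^{\ad_g}$ is an isomorphism $L^a\to L^{g\cdot a}$; see \cite[Chapter 4]{bfmt} and \cite[Lemma 2.1]{ber}.

We take the following from \cite[Chapters 6 and 7]{bfmt}; see also \cite[\S1]{ffm2} and \cite[\S1]{ft2}. The cdgl $\LL_n$ is free complete on generators $a_{i_0\dots i_p}$ of degree $p-1$, one for each face of $\Delta^n$. The vertices $a_i$ are Maurer--Cartan elements, and the linear part of $d$ is the simplicial boundary. The cofaces $\delta_i$ and codegeneracies $\sigma_j$ act on generators as they do on normalized chains. The simplicial set $\re L$ is a Kan complex with vertex set $\MC(L)$, and
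\begin{equation}\label{pi}
\pi_0\re L\cong\tMC(L),\qquad \pi_n(\re L,a)\cong H_{n-1}(L,d_a),\quad n\ge1,
\end{equation}
naturally in $(L,a)$. The inclusion of the vertex $a_0$ is a quasi-isomorphism $(\LL_0,d_{a_0})\to(\LL_n,d_{a_0})$, as it is one on $\gr$. Since $d_{a_0}a_0=\frac12[a_0,a_0]$, we get
\begin{equation}\label{acyclic}
H(\LL_n,d_{a_0})=0 .
\end{equation}

On connected cdgl's, $\re{\,\cdot\,}$ takes values in reduced simplicial sets (those with one vertex), and has a left adjoint $X\mapsto\oL_X$. This is the Lie model of $X$ modulo its vertex. It is free complete on the nondegenerate simplices of positive dimension, with degrees lowered by one. A simplicial map sends each generator to its image, or to $0$ if the image is degenerate. Let $\oD^n$ be $\Delta^n$ with its vertices identified, and put $\oL_n=\oL_{\oD^n}=\LL_n/(a_0,\dots,a_n)$. Then $\re L=\Hom_{\cdgl}(\oL_\bullet,L)$ for connected $L$. As $\oD^n$ has the homotopy type of a wedge of circles, $H_{\ge1}(\oL_n)=0$. For $\LL_2$ we use the triangle of \cite[Proposition 5.14]{bfmt}, so that in $\oL_2$
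\begin{equation}\label{triangle}
da_{012}=a_{01}*a_{12}*(-a_{02}).
\end{equation}
For connected $L$, the isomorphism $\pi_1\re L\cong(H_0(L),*)$ is $[\varphi]\mapsto[\varphi(a_{01})]$.

We turn to Quillen's functors. The normalization of a simplicial vector space $V$ is $N_pV=\bigcap_{i\ge1}\ker d_i$, with differential $d_0$. Its inverse is denoted by $\Gamma$. For $S\subset\{1,\dots,n\}$ with $|S|=p$, let $\pi_S\colon[n]\to[p]$ be the surjection $\pi_S(j)=|\{s\in S: s\le j\}|$, and write $x_S=\pi_S^*x$ for $x\in V_p$. By the Dold--Kan theorem, $V_n=\bigoplus_S\pi_S^*N_{|S|}V$.

Let $\Lambda_n$ be the exterior algebra on $\xi_1,\dots,\xi_n$, all of degree $1$, and let $\xi_S$ be the increasing product indexed by $S$. For disjoint $P,Q$ define a sign by $\xi_P\xi_Q=\epsilon(P,Q)\xi_{P\cup Q}$. If $\g$ is a simplicial Lie algebra with bracket $\lb\,,\rb$, then $N\g$ is a dgl under the shuffle bracket
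$$
[x,y]=\sum_{P\sqcup Q=\{1,\dots,p+q\}}\epsilon(P,Q)\lb x_P,y_Q\rb,\qquad x\in N_p\g,\quad y\in N_q\g .
$$
In such sums it is understood that $|P|=p$ and $|Q|=q$.

The left adjoint of $N$ is $N^*L=\lib(\Gamma L)/R$, for $L$ a connected dgl. In simplicial degree $n$ it is the Lie algebra $E_n(L)$ generated by symbols $x_S$, for $S\subset\{1,\dots,n\}$, linear in $x\in L_{|S|}$, and subject to
\begin{equation}\label{rel}
[x,y]_S=\sum_{P\sqcup Q=S}\epsilon(P,Q)\lb x_P,y_Q\rb .
\end{equation}
Indeed, the failure of $L\to N\lib(\Gamma L)$ to preserve brackets is a chain map on $L\otimes L$. The relators (\ref{rel}) span the image of the corresponding simplicial map $\Gamma(L\otimes L)\to\lib(\Gamma L)$, so they generate a simplicial ideal $R$ with the required universal property. Note that $E_n(L)$ depends only on the graded Lie algebra $L$. The formula $x\mapsto\sum_S\xi_S\otimes x_S$ gives
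\begin{equation}\label{univ}
\Hom_{\rm Lie}(E_n(L),\h)=\Hom_{\rm graded\ Lie}(L,\Lambda_n\otimes\h).
\end{equation}

If $L$ is a connected cdgl, let $F^pE_n(L)$ be spanned by the iterated brackets of elements $(x_1)_{S_1},\dots,(x_s)_{S_s}$ with $x_j\in F^{p_j}L$ and $\sum p_j\ge p$. Let $\hN L$ be the completion of $N^*L$. Then $\hN$ is left adjoint to $N$ on complete simplicial Lie algebras, and (\ref{univ}) holds for the completion of $E_n(L)$, with complete $\h$ and filtered morphisms. We set
$$
\re L_Q=\oW\exp\hN L .
$$
If $L$ is filtered by its lower central series, then so is $N^*L$, by (\ref{rel}). In that case $\exp\hN L$ consists of the grouplike elements of the completed enveloping algebra of $N^*L$ \cite[Appendix A]{qui}. Hence for simply connected $L$ this is precisely Quillen's functor.

Finally, the left adjoint of $\oW\exp$ sends a reduced simplicial set $X$ to the complete simplicial Lie algebra $\kan X$ of its Kan loop group. With the conventions of \cite{ffm}, $(\kan X)_n=\libc(\Q X_{n+1}/s_0\Q X_n)$, and on generators
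$$
\bar d_0x=(-d_0x)*d_1x,\qquad \bar d_ix=d_{i+1}x\quad(i\ge1),\qquad \bar s_ix=s_{i+1}x .
$$
Quillen's model of $X$ is $\lambda X=N\kan X$.

\section{The connected case and its consequences}

For a connected cdgl $L$ put $L^\sharp=N\hN L$, and let $\eta\colon L\to L^\sharp$ be the unit. Theorem \ref{iso} below gives a natural isomorphism $\re L_Q\cong\re{L^\sharp}$. Theorem \ref{contr} contracts $L^\sharp$ naturally onto $L$, and Lemma \ref{sdr} turns this contraction into a natural deformation of $\re{L^\sharp}$ onto $\re L$. Together they prove Theorem \ref{A}(2).

\begin{theorem}\label{iso}
For complete simplicial Lie algebras $\g$ and reduced simplicial sets $X$ there are natural isomorphisms
$$
\re{N\g}\cong\oW\exp\g,\qquad \hN\,\oL_X\cong\kan X .
$$
\end{theorem}

\begin{proof}
It suffices to find a cosimplicial isomorphism $\hN\,\oL_\bullet\cong\kan\oD^\bullet$. For then
$$
\re{N\g}_n=\Hom(\hN\,\oL_n,\g)\cong\Hom(\kan\oD^n,\g)=(\oW\exp\g)_n ,
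$$
and the second isomorphism follows by passing to left adjoints. Denote the faces of $\oD^n$ by $x_{i_0\dots i_p}$.

\medskip
{\em (i) $H_q(\lambda\oD^n)=0$ for $q\ge1$.} Let $Y^n=\gr^1\kan\oD^n$, in which $\bar d_0=d_1-d_0$. Computing $NY^n$ as the quotient by degenerate elements, we find that it has as a basis the $x_{i_0\dots i_p}$ with $p\ge1$, in degree $p-1$, and that its differential is minus the simplicial boundary $\partial$. Thus its homology is concentrated in degree $0$. By the Eilenberg--Zilber theorem, so is the homology of $\gr^k\lambda\oD^n=N\lib^k(Y^n)$.

\medskip
{\em (ii) There is a cosimplicial cdgl morphism $\theta\colon\oL_\bullet\to\lambda\oD^\bullet$ with $\theta(a_{01})=-x_{01}$.} We choose elements $y_p\in(\lambda\oD^p)_{p-1}$ and set $\theta(\alpha_*a_{0\dots p})=\alpha_*y_p$ for each injective $\alpha\colon[p]\to[m]$. We require
$$
dy_p=\theta(da_{0\dots p}),\qquad \sigma_jy_p=0\ \text{ for all } j .
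$$
For degree reasons, $da_{0\dots p}$ only involves faces of dimension less than $p$. If the requirements hold for $p<n$, then $\theta$ commutes with $d$ and with all cosimplicial operators on the closed subalgebras generated by the faces of dimension less than $n$. Indeed, a non-injective operator on $[p]$ factors through a codegeneracy, so it kills both $a_{0\dots p}$ and $y_p$.

Start with $y_1=-x_{01}$. For $n\ge2$, the element $z=\theta(da_{0\dots n})$ is a cycle of degree $n-2$ killed by every $\sigma_j$. We claim that $z=dy$ for some $y$. For $n\ge3$ this follows from (i). For $n=2$, (\ref{triangle}) gives $z=(-x_{01})*(-x_{12})*x_{02}$, and the element $y=(-\bar s_0x_{01})*x_{012}$ satisfies $\bar d_1y=0$ and $\bar d_0y=z$.

By the cosimplicial identities, the operator
$$
\Pi=(\id-\delta_n\sigma_{n-1})\cdots(\id-\delta_1\sigma_0)
$$
is a projection onto $\bigcap_j\ker\sigma_j$. It commutes with $d$ and fixes $z$, so $y_n=\Pi y$ meets both requirements.

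\medskip
{\em (iii) The adjoint $\hN\,\oL_n\to\kan\oD^n$ of $\theta$ is an isomorphism.} Write $\oL_n=\libc(V^n)$, and consider the cosimplicial chain map $\gr^1\theta\colon V^\bullet\to NY^\bullet$. As $N_{p-1}Y^p$ is one-dimensional, it sends $a_{0\dots p}$ to $c_px_{0\dots p}$ for some scalar $c_p$. Here $c_1=-1$. For $p\ge2$ we have $\partial x_{0\dots p}\ne0$, so compatibility with the differentials gives $c_p=-c_{p-1}$. Hence $\gr^1\theta$ is an isomorphism.

By (\ref{univ}), $(\hN\,\oL_n)_q$ is the free complete Lie algebra on $\bigoplus_SV^n_{|S|}=(\Gamma V^n)_q$. So in each simplicial degree the adjoint of $\theta$ is a morphism of free complete Lie algebras with linear part $\Gamma(\gr^1\theta)$. It is therefore an isomorphism.
\end{proof}

\begin{theorem}\label{contr}
For connected cdgl's $L$ there are a natural cdgl morphism $r\colon L^\sharp\to L$ and a natural filtration preserving linear map $h\colon L^\sharp\to L^\sharp$ of degree $1$ such that
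\begin{equation}\label{data}
r\eta=\id,\qquad dh+hd=\id-\eta r,\qquad rh=0,\qquad h\eta=0 .
\end{equation}
\end{theorem}

\begin{proof}
In steps (i)--(iii), $L$ is any connected dgl, and we construct $r$ and $h$ on $NN^*L$, without completing.

Let $\Omega_n$ be the algebra of polynomial forms on the simplex with barycentric coordinates $t_0,\dots,t_n$, the $k$-forms being placed in degree $-k$. Let $Z(L)$ be the simplicial Lie algebra of cycles of degree $0$ in $\Omega_\bullet\otimes L$. The sign conventions are
$$
d(\omega\otimes x)=d\omega\otimes x+(-1)^{|\omega|}\omega\otimes dx,\qquad
\lb\omega\otimes x,\omega'\otimes y\rb=(-1)^{|x||\omega'|}\omega\omega'\otimes[x,y].
$$
Put $e_p=(-1)^{p(p-1)/2}$, so that $e_{p+q}=(-1)^{pq}e_pe_q$.

\medskip
{\em (i) There is a natural dgl morphism $J\colon L\to NZ(L)$.} We use the coordinates $u_j=t_j+\dots+t_n$, $1\le j\le n$. Write $du_S$ for the increasing product of the $du_s$ with $s\in S$, and $\nu_n=du_1\cdots du_n=dt_1\cdots dt_n$. Let $\kappa$ be contraction with the vector field $\sum_ju_j\,\partial/\partial u_j$. If $S=\{s_1<\dots<s_p\}$, then $\pi_S^*u_j=u_{s_j}$. Hence $\pi_S^*\nu_p=du_S$ and $\pi_S^*\kappa\nu_p=\kappa(du_S)$. For $x\in L_p$ define
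$$
J(x)=p!\,e_p\,\nu_p\otimes x+(p-1)!\,e_{p-1}\,\kappa\nu_p\otimes dx ,
$$
the second term being omitted when $p=0$. Up to sign, the coefficients are Whitney's elementary forms, which also appear in \cite[\S6]{ber}.

Since $d\kappa\nu_p=p\,\nu_p$, the element $J(x)$ is a cycle. For $i\ge1$ the face $t_i=0$ is a linear hyperplane in the coordinates $u_j$, so $\nu_p$ and $\kappa\nu_p$ vanish on it. On the face $t_0=0$, where $u_1=1$, they restrict to $0$ and $\nu_{p-1}$. Thus $J$ is a chain map into $NZ(L)$.

For $n=p+q$, summing over $P\sqcup Q=\{1,\dots,n\}$ and abbreviating $\epsilon=\epsilon(P,Q)$, we have
\begin{align*}
\sum\epsilon\,du_P\,du_Q&=\tbinom np\nu_n, &
\sum\epsilon\,\kappa(du_P)\,du_Q&=\tbinom{n-1}{p-1}\kappa\nu_n,\\
\sum\epsilon\,du_P\,\kappa(du_Q)&=(-1)^p\tbinom{n-1}{q-1}\kappa\nu_n, &
\sum\epsilon\,\kappa(du_P)\,\kappa(du_Q)&=0 .
\end{align*}
The second and third identities follow by counting the sets $P$, respectively $Q$, that contain a given index. The fourth follows by applying $\kappa$ to the third, as $\kappa^2=0$. Therefore, for $x\in L_p$ and $y\in L_q$,
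$$
[Jx,Jy]=n!\,e_n\,\nu_n\otimes[x,y]+(n-1)!\,e_{n-1}\,\kappa\nu_n\otimes\bigl([dx,y]+(-1)^p[x,dy]\bigr)=J[x,y].
$$

\medskip
{\em (ii) The retraction.} Following Berglund \cite[Theorem 7.1]{ber}, define $I\colon N_nZ(L)\to L_n$ by $I(\omega\otimes x)=e_n(\int_{\Delta^n}\omega)x$ on $n$-forms, and by zero on forms of lower degree. We recall why it is a dgl morphism. Let $z\in N_nZ(L)$ have components $\sum\omega\otimes x$ and $\sum\omega'\otimes x'$ in form degrees $n$ and $n-1$. As $z$ is a cycle, $(-1)^n\sum\omega\otimes dx+\sum d\omega'\otimes x'=0$. Integrating, and using Stokes' theorem with $d_iz=0$ for $i\ge1$, we get $dIz=Id_0z$. Brackets are preserved because, for forms $\alpha$ on $\Delta^p$ and $\beta$ on $\Delta^q$ of top degree,
$$
\sum\epsilon(P,Q)\int_{\Delta^{p+q}}\alpha_P\,\beta_Q=\int_{\Delta^p\times\Delta^q}\alpha\times\beta=\int_{\Delta^p}\alpha\int_{\Delta^q}\beta .
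$$
Since $\int\nu_p=1/p!$, we have $IJ=\id$. Let $J^\flat\colon N^*L\to Z(L)$ be adjoint to $J$, and put $r=I\circ N(J^\flat)$. This is a natural dgl morphism with $r\eta=\id$.

\medskip
{\em (iii) The homotopy.} We use the method of acyclic models \cite{em}. Let $C(L)=\ker r$, so that $NN^*L=\eta L\oplus C(L)$. If $L=\lib(V)$ is free on a chain complex $V$, then $N^*L=\lib(\Gamma V)$. In bracket length $k$, the unit is then a retract of the shuffle map $V^{\otimes k}\to N((\Gamma V)^{\otimes k})$, which is a $\Sigma_k$-equivariant quasi-isomorphism. So $C(\lib(V))$ is acyclic.

For $\bk=(k_1,\dots,k_s)$ write $L_\bk=L_{k_1}\otimes\dots\otimes L_{k_s}$. Let $M_\bk$ be the free Lie algebra on elements $v_j$ of degree $k_j$ and their differentials, with $dv_j=0$ if $k_j=0$. A tuple $x=(x_1,\dots,x_s)$ with $x_j\in L_{k_j}$ determines a morphism $f_x\colon M_\bk\to L$. The automorphisms $v_j\mapsto\tau_jv_j$, for $\tau_j\in\Q^\times$, split $N^*M_\bk$ and $C(M_\bk)$ into weight spaces. Call an element \emph{multilinear} if it has weight $\tau_1\cdots\tau_s$, that is, if each of its monomials contains each index $j$ exactly once. Natural linear maps preserve multilinear elements. If $w$ is multilinear, then $x_1\otimes\dots\otimes x_s\mapsto (f_x)_*w$ is a well defined natural linear map on $L_\bk$.

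Suppose that $h$ is defined naturally on $C_{<m}$, with $dh+hd=\id$ there. Then $\id-hd$ maps $C_m$ to cycles. Now $C_m$ is a natural retract of $E_m$. By Lemma \ref{pbw} below, there are natural linear maps
$$
C_m(L)\stackrel{\zeta}{\longrightarrow}\bigoplus_\alpha L_{\bk_\alpha}\stackrel{\rho}{\longrightarrow}C_m(L),\qquad\rho\zeta=\id .
$$
For each $\alpha$, the element $(\id-hd)\rho(v_1\otimes\dots\otimes v_s)$ is a multilinear cycle of the acyclic complex $C(M_{\bk_\alpha})$. So it equals $dw_\alpha$ with $w_\alpha$ multilinear. The $w_\alpha$ define a natural map $h'\colon\bigoplus_\alpha L_{\bk_\alpha}\to C_{m+1}(L)$ with $dh'=(\id-hd)\rho$, and we set $h=h'\zeta$ on $C_m$. This completes the induction. Extending $h$ by zero on $\eta L$, we obtain (\ref{data}) on $NN^*L$.

\medskip
{\em (iv) Completion.} Let $L$ be a cdgl. Every natural linear map $\phi$ from $E_m$ to $E_{m'}$, or from $E_m(L)$ to $L_{m'}$, preserves filtrations. Indeed, $F^pE_m(L)$ is spanned by elements $(f_x)_*w$ with $w$ multilinear, $x_j\in F^{p_j}L$ and $\sum p_j\ge p$. The image of such an element is $(f_x)_*\phi(w)$, which lies in $F^p$ because $\phi(w)$ is multilinear.

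This applies to the natural projection $E_m\to N_mN^*$, which shows that $L^\sharp$ is the completion of $NN^*L$. It also applies to the composites of this projection with $r$ and $h$. As $L$ is complete, $r$ and $h$ extend to $L^\sharp$. By continuity, $r$ remains a dgl morphism and (\ref{data}) still holds.
\end{proof}

The next lemma is a Poincar\'e--Birkhoff--Witt (PBW) theorem for $N^*$. The strategy of checking such a statement on free algebras and extending it by reflexive coequalizers is that of Dotsenko and Tamaroff \cite{dt}.

\begin{lemma}\label{pbw}
As a functor from connected dgl's to vector spaces, $E_n$ is a natural retract of a direct sum of functors $L\mapsto L_{k_1}\otimes\dots\otimes L_{k_s}$.
\end{lemma}

\begin{proof}
The relations (\ref{rel}) in which $x$ or $y$ has degree $0$ say that $z\mapsto z_\emptyset$ is a Lie morphism on $L_0$, and that $\lb z_\emptyset,x_S\rb=[z,x]_S$. Also, $L_0$ acts by derivations on $L_{\ge1}$, and hence on $E_n(L_{\ge1})$. So (\ref{rel}) is a presentation of $L_0\ltimes E_n(L_{\ge1})$, and we may assume that $L=L_{\ge1}$.

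In this proof associative algebras are non-unital, and $T$ and $U$ denote the non-unital tensor and enveloping algebras. For a positively graded associative algebra $A$, let $E'_n(A)$ be the algebra generated by symbols $a_S$, for $\emptyset\ne S\subset\{1,\dots,n\}$, linear in $a\in A_{|S|}$, and subject to
$$
(ab)_S=\sum_{P\sqcup Q=S}\epsilon(P,Q)\,a_P\,b_Q .
$$
Morphisms $E'_n(A)\to B$ correspond to graded algebra morphisms $A\to\Lambda_n\otimes B$. Thus $E'_n$ is a left adjoint, and comparison with (\ref{univ}) gives $UE_n(L)\cong E'_n(UL)$.

Write $P<Q$ if $\max P<\min Q$. Call a sequence $(S_1,\dots,S_k)$ of nonempty subsets \emph{admissible} if there is no $i$ with $S_i<S_{i+1}$. We claim that the natural map
$$
\mu_A\colon\bigoplus_{(S_1,\dots,S_k)\text{ admissible}}A_{|S_1|}\otimes\dots\otimes A_{|S_k|}\longrightarrow E'_n(A),\qquad a_1\otimes\dots\otimes a_k\mapsto(a_1)_{S_1}\cdots(a_k)_{S_k},
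$$
is an isomorphism.

Suppose first that $A=T(V)$, and fix a homogeneous basis of $V$. Then $E'_n(A)$ is the free algebra on $\bigoplus_SV_{|S|}$, with basis the words $(v_1)_{P_1}\cdots(v_m)_{P_m}$. Cut such a word after each position $i$ at which $P_i<P_{i+1}$ fails. To each resulting block $(v_i)_{P_i}\cdots(v_j)_{P_j}$ associate the monomial $v_i\cdots v_j\in A$ and the set $S=P_i\cup\dots\cup P_j$. These sets form an admissible sequence. We obtain a bijection between the words and the monomial basis of the source of $\mu_A$; its inverse splits each $S$ into consecutive pieces of the sizes $|v_i|,\dots,|v_j|$.

Now $(v_i\cdots v_j)_S$ is the signed sum of the words $(v_i)_{P'_i}\cdots(v_j)_{P'_j}$ over all ordered partitions of $S$ into pieces of these sizes. Order subsets $P$ by the value of $\sum_{s\in P}2^s$, and sequences of subsets lexicographically. The partition into consecutive pieces then comes first, and has sign $+1$. So, for each fixed sequence $v_1,\dots,v_m$, the map $\mu_A$ is given by a finite unitriangular matrix. Hence it is an isomorphism.

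An arbitrary $A$ is the reflexive coequalizer of $TTA\rightrightarrows TA$. Reflexive coequalizers of algebras are computed on the underlying vector spaces. They are preserved by tensor products, by direct sums, and by the left adjoint $E'_n$. The claim follows.

By the classical PBW theorem \cite[Appendix B]{qui}, $E_n(L)$ is a natural retract of $UE_n(L)\cong E'_n(UL)$, and $UL$ is a natural retract of $T(L)$ as a graded vector space. The claim for $A=UL$ now gives the lemma.
\end{proof}

\begin{lemma}\label{sdr}
Let $\eta\colon L\to M$ and $r\colon M\to L$ be morphisms of connected cdgl's, and let $h\colon M\to M$ be a linear map of degree $1$ such that (\ref{data}) holds. Then there is a simplicial homotopy, relative to $\re L$, from the identity of $\re M$ to $\re{\eta r}$. It is natural in $(L,M,\eta,r,h)$.
\end{lemma}

\begin{proof}
Let $X=\re M$, and let $Z=(X\times\Delta^1)/(*\times\Delta^1)$. This is a reduced simplicial set which contains the two ends $X\vee X$. Let $\beta\colon\oL_Z\to L$ be adjoint to the projection $Z\to X$ followed by $\re r$. We construct a morphism $\psi\colon\oL_Z\to M$ with $r\psi=\beta$.

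On $\oL_{X\vee X}$, let $\psi$ be adjoint to $(\id,\re{\eta r})$. On any other generator $v$, define by induction on the degree
\begin{equation}\label{lift}
\psi(v)=\eta\beta(v)+h\psi(dv).
\end{equation}
This makes sense because $dv$ only involves generators of lower degree. Clearly $r\psi(v)=\beta(v)$. By induction, $\psi(dv)$ is a cycle and $r\psi(dv)=\beta(dv)$, so
$$
d\psi(v)=\eta\beta(dv)+(\id-\eta r-hd)\psi(dv)=\psi(dv).
$$
The adjoint of $\psi$ is the homotopy.

A morphism of data $(L,M,\eta,r,h)$ induces a map of cylinders over $\Delta^1$. So it sends a generator outside the ends either to a generator outside the ends or to $0$. Formula (\ref{lift}) is valid in both cases, and naturality follows by induction. For the data $(L,L,\id,\id,0)$ the homotopy is constant, since there $\psi=\beta$. As $h\eta=0$, the pair $(\id,\eta)$ is a morphism from these data to the given ones. Hence the homotopy is constant on $\re L$.
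\end{proof}

The same two theorems compare the model functors.

\begin{corollary}\label{models}
For every reduced simplicial set $X$ there are natural cdgl morphisms $\oL_X\to\lambda X\to\oL_X$ whose composite is the identity. The composite in the other order is naturally and filtered chain homotopic to the identity of $\lambda X$.
\end{corollary}

\begin{proof}
Theorem \ref{iso} gives $\lambda X\cong(\oL_X)^\sharp$, and Theorem \ref{contr} applies.
\end{proof}

A space $X$ is \emph{$\Q$-complete} if the map to its Bousfield--Kan $\Q$-completion \cite{bk} is a weak equivalence. By \cite[Theorem 0.1]{ffm2}, for reduced $X$ this map is weakly equivalent to the unit $X\to\re{\oL_X}$.

\begin{corollary}\label{Phi}
For every connected cdgl $L$ there is a natural surjective cdgl morphism
$$
\Phi\colon\lambda\re L\longrightarrow L .
$$
It is a quasi-isomorphism if and only if $\re L$ is $\Q$-complete. This is the case if $\re L$ is nilpotent, and in particular if $L$ is simply connected.
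\end{corollary}

\begin{proof}
Let $\Phi$ be the retraction of Corollary \ref{models} followed by the counit $\varepsilon\colon\oL_{\re L}\to L$. We have $\oL_1=\Q a_{01}$. For $n\ge1$, the model of the quotient of $\Delta^{n+1}$ by the horn $\Lambda_0^{n+1}$ is $\libc(v,dv)$ with $|v|=n$. So every homogeneous element of $L$ is the value of some simplex of $\re L$ on its top generator, and $\varepsilon$ is onto. Hence so is $\Phi$.

By Corollary \ref{models} and (\ref{pi}), $\Phi$ is a quasi-isomorphism if and only if $\re\varepsilon$ is a weak equivalence. By the triangle identity, this holds if and only if the unit $\re L\to\re{\oL_{\re L}}$ is a weak equivalence. Finally, a nilpotent space with uniquely divisible homotopy groups is $\Q$-complete \cite[Chapter V]{bk}.
\end{proof}

\begin{remark}
The condition in Corollary \ref{Phi} can fail. For $L=\libc(x,y)$ with $x,y$ of degree $0$, the space $\re L$ is the $\Q$-completion of $S^1\vee S^1$. This wedge is $\Q$-bad \cite{im}, so $\re L$ is not $\Q$-complete \cite[I.5.2]{bk}.

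Also, the retract in Theorem \ref{A}(2) cannot be replaced by an isomorphism. If $L=L_1$ has dimension $2$, then $\re L$ has countably many $2$-simplices, while those of $\re L_Q$ form the uncountable set $\libc(\Q^2)$.
\end{remark}

\section{Extending the comparison to all cdgl's and all realizations}

Let $L$ be any cdgl. For $a\in\MC(L)$ put $G_a=\exp\hN L^a$. Its group of vertices is the stabilizer $\exp L_0^a$ of $a$, and we identify vertices with their degeneracies. Each $g\in\exp L_0$ induces, through $e^{\ad_g}$, an isomorphism $g_*\colon G_a\to G_{g\cdot a}$ which is conjugation by $g$ on vertices. If $g\cdot a=a$, then $g_*$ is conjugation by $g$ in every degree, because $\lb g_\emptyset,x_S\rb=[g,x]_S$.

These properties allow us to define a simplicial groupoid $\mathcal Q(L)$ with object set $\MC(L)$. Its arrows from $a$ to $b$ are the pairs $(g,\gamma)\in\exp L_0\times G_a$ with $g\cdot a=b$, modulo $(gk,\gamma)\sim(g,k\gamma)$ for $k\in\exp L_0^a$. Composition is
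$$
(g',\gamma')\circ(g,\gamma)=\bigl(g'g,\ g_*^{-1}(\gamma')\,\gamma\bigr).
$$
In simplicial degree $0$ this is the groupoid of the gauge action, and the automorphism group of $a$ is $G_a$. We define
$$
\re L_Q=\oW\mathcal Q(L),
$$
the classifying complex of Dwyer and Kan \cite{dk}, \cite[\S V.7]{gj}. It is a Kan complex with vertex set $\MC(L)$, and the inclusion of $\oW G_a=\re{L^a}_Q$ into the component of $a$ is a weak equivalence. If $L$ is connected, then $\MC(L)=\{0\}$ and we recover the previous definition.

\begin{proposition}\label{are}
Both $\re{\,\cdot\,}$ and $\re{\,\cdot\,}_Q$ are realizations.
\end{proposition}

\begin{proof}
For $\re{\,\cdot\,}$, (R1) is (\ref{pi}). If $L$ is abelian, then $\re L_m$ is the space of chain maps into $L$ from the desuspended chains on $\Delta^m$. That complex has homology only in degree $-1$. So the sequences in (R2) go to short exact sequences of simplicial vector spaces, which are fibre sequences.

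For $\re{\,\cdot\,}_Q$, (R1) follows from Theorem \ref{A}(2) applied to each $L^a$. The same theorem gives (R2) for $n\ge1$. For $n=0$, the three groupoids are the constant gauge groupoids, and the sequence is the universal bundle $\Q\to E\Q\to B\Q$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\chi\colon F\to F'$ be a natural transformation between realizations which is compatible with the maps from $\MC(L)$. Then $\chi_L$ is a weak equivalence for every $L$.
\end{proposition}

\begin{proof}
By (R1), $\chi$ is bijective on $\pi_0$, and on $\pi_n$ it gives a self-map $\chi_n$ of the set $H_{n-1}(L,d_a)$, natural in $(L,a)$.

Let $K=\libc(b,x)$, where $b$ is Maurer--Cartan, $|x|=n-1$ and $d_bx=0$. We claim that $H_{n-1}(K,d_b)=\Q x$. The differential $d_b$ raises bracket length by exactly one, so it suffices to compute before completing. The unital enveloping algebra of $\lib(b,x)$ is the complex
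$$
\bigoplus_{m\ge0}\Q\langle b\rangle\otimes\bigl(\Q x\otimes\Q\langle b\rangle\bigr)^{\otimes m},
$$
where $\Q\langle b\rangle$ is the free unital algebra on $b$. Since $d_bb=b^2$, the homology of $\Q\langle b\rangle$ is $\Q$. Thus $\lib(x)\to(\lib(b,x),d_b)$ is a quasi-isomorphism on enveloping algebras. By PBW it is itself a quasi-isomorphism, and the claim follows.

Hence $\chi_n[x]=c_n[x]$ for some $c_n\in\Q$. Every class in any $H_{n-1}(L,d_a)$ is the image of $[x]$ under a morphism $(K,b)\to(L,a)$. So $\chi_n$ is always multiplication by $c_n$.

It remains to see that $c_n\neq0$. By (R1), $F(0)$ and $F(D[n])$ are weakly contractible. So (R2) gives bijections
$$
\pi_{n+1}\bigl(F(\Q[n]),0\bigr)\cong\pi_n\bigl(F(\Q[n-1]),0\bigr),\qquad n\ge0 .
$$
The same holds for $F'$, compatibly with $\chi$. Starting from $\pi_0$, we see by induction that $\chi_{n+1}$ is bijective on $H_n(\Q[n])=\Q$. Therefore $c_{n+1}\ne0$.
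\end{proof}

If $F$ is a realization, the vertices $a_0,\dots,a_n$ lie in a single component $F^\circ(\LL_n)$ of $F(\LL_n)$, since they are gauge equivalent. By (R1) and (\ref{acyclic}), $F^\circ(\LL_n)$ is weakly contractible. These components form a cosimplicial subspace of $F(\LL_\bullet)$.

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $F=\re{\,\cdot\,}_Q$. We construct $n$-simplices $y_n$ of $F^\circ(\LL_n)$ with $y_0=a_0$ and
\begin{equation}\label{cos}
d_iy_n=\delta_iy_{n-1},\qquad\sigma_jy_n=s_jy_{n-1}.
\end{equation}
Then $(\varphi\colon\LL_n\to L)\mapsto F(\varphi)(y_n)$ is a natural simplicial map $\re L\to\re L_Q$ which is the identity on vertices. By Propositions \ref{are} and \ref{rigid} it is a weak equivalence, hence a homotopy equivalence of Kan complexes.

Take for $y_1$ a gauge arrow from $a_0$ to $a_1$. Then $\sigma_0y_1$ is degenerate, as $\LL_0$ vanishes in degree $0$. Let $n\ge2$. An $n$-simplex $y$ of $\oW\mathcal Q(L)$ with initial vertex $a$ consists of its face $d_0y$ and an arrow of simplicial degree $n-1$ from $a$ to the initial vertex of $d_0y$. Knowing the boundary of $y$ amounts to knowing $d_0y$ and the faces of this arrow. Hence the simplices with the same boundary as $y$ form a torsor, natural in $(L,a)$, under the group of $(n-1)$-simplices of $G_a$ all of whose faces are trivial. We write $y\cdot z$ for the action.

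Since $F^\circ(\LL_n)$ is a contractible Kan complex, it has a simplex $y$ with $d_iy=\delta_iy_{n-1}$ for all $i$. By (\ref{cos}) in lower degrees, $\sigma_jy$ and $s_jy_{n-1}$ have the same boundary. So $\sigma_jy=(s_jy_{n-1})\cdot z_j$ for a unique $z_j$, for each $0\le j<n$. Suppose that $z_k=1$ for all $k<j$. For such $k$,
$$
\sigma_k\sigma_jy=\sigma_{j-1}s_ky_{n-1}=s_ks_{j-1}y_{n-2}=s_js_ky_{n-2}=\sigma_k(s_jy_{n-1}),
$$
and therefore $\sigma_kz_j=1$. The coface $\delta_{j+1}$ fixes $a_0$, so we may replace $y$ by $y\cdot(\delta_{j+1}z_j)^{-1}$. This does not change the boundary. As $\sigma_j\delta_{j+1}=\id$ and $\sigma_k\delta_{j+1}=\delta_j\sigma_k$ for $k<j$, we now have $z_k=1$ for all $k\le j$. After $n$ such steps we obtain $y_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $P^n=\Delta^n\times F^\circ(\LL_n)$. This is a cosimplicial space with weakly contractible terms, equipped with maps to $\Delta^\bullet$ and to $F(\LL_\bullet)$. Define
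$$
\widetilde F(L)=\hocolim_{\varphi\colon\LL_n\to L}P^n ,
$$
the Bousfield--Kan homotopy colimit over the category of simplices of $\re L$. The natural maps
$$
\widetilde F(L)\longrightarrow\hocolim_\varphi\Delta^n\longrightarrow\re L
$$
are weak equivalences: the first by homotopy invariance, and the second by \cite[\S18.9]{hir}. On the other hand, the maps $P^n\to F(\LL_n)\xrightarrow{F(\varphi)}F(L)$ form a cocone, and so define a natural map $\widetilde F(L)\to F(L)$.

Each $a\in\MC(L)$ is a morphism $\LL_0\to L$. The vertex $a_0$ of the corresponding copy of $P^0$ is a vertex of $\widetilde F(L)$, which is sent to $a$ both in $\re L$ and in $F(L)$. With these vertices $\widetilde F$ is a realization, because $\re{\,\cdot\,}$ is. By Proposition \ref{rigid}, $\widetilde F(L)\to F(L)$ is a weak equivalence.
\end{proof}

For functors defined only on connected cdgl's, the group law on $\pi_1$ takes over the role of $\pi_0$.

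\begin{theorem}\label{conn}
Let $F$ be a functor from connected cdgl's to pointed connected simplicial sets which satisfies {\rm(R2)} for $n\ge1$. Assume that there are natural bijections $\pi_nF(L)\cong H_{n-1}(L)$, $n\ge1$, and that for $n=1$ this is a group isomorphism with $(H_0(L),*)$. Then there are natural weak equivalences $\re L\leftarrow\widetilde F(L)\to F(L)$.
\end{theorem}

\begin{proof}
Suppose first that $F$ takes values in reduced Kan complexes. The map to the nerve of the fundamental group is then a natural Kan fibration $F(L)\to BH_0(L)$. There is a similar natural map $\re L\to BH_0(L)$, and both are isomorphisms on $\pi_1$. For $L=\oL_n$ the first one is a trivial fibration, since $H_{\ge1}(\oL_n)=0$. Let $P^n$ be its pullback along
$$
\Delta^n\longrightarrow\re{\oL_n}\longrightarrow BH_0(\oL_n),
$$
where the first map classifies the identity of $\oL_n$. Then $P^\bullet$ is a cosimplicial space with weakly contractible terms, mapping to $\Delta^\bullet$ and to $F(\oL_\bullet)$.

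Define $\widetilde F$ as in the previous proof, with $\oL_\bullet$ in place of $\LL_\bullet$. We get a natural weak equivalence $\widetilde F(L)\to\re L$ and a natural map $\chi\colon\widetilde F(L)\to F(L)$, which agree after composition to $BH_0(L)$. So $\chi$ is an isomorphism on $\pi_1$. Now argue as in Proposition \ref{rigid}, using $(\libc(x),0)$ instead of $K$ and starting the induction at $\pi_1$.

In general, apply this to the subcomplex $F'(L)$ of $\operatorname{Sing}|F(L)|$ formed by the simplices with all vertices at the base point. There are natural weak equivalences $F(L)\to\operatorname{Sing}|F(L)|\leftarrow F'(L)$. Replacing $\widetilde{F'}(L)$ by its homotopy pullback with $F(L)$ over $\operatorname{Sing}|F(L)|$ gives the stated form.
\end{proof}

\begin{example}
Neither (R2) nor the condition on the group law can be dropped from Theorem \ref{conn}. The functor
$$
L\longmapsto BH_0(L)\times\prod_{n\ge2}K(H_{n-1}(L),n)
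$$
satisfies every hypothesis except (R2). The functor which forgets the bracket of $L$ and then applies $\re{\,\cdot\,}$ satisfies every hypothesis except the one on the group law. On $L=\lib(x)$ with $|x|=1$, both give $K(\Q,2)\times K(\Q,3)$, whereas $\re L$ is the rational $2$-sphere.
\end{example}

\end{document}
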